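\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\cl}{\underline{c}}
\newcommand{\cu}{\overline{c}}
\newcommand{\pu}{\overline{p}}
\newcommand{\yu}{\overline{y}}
\newcommand{\Wopt}{W_{\mathsf{opt}}}
\newcommand{\Won}{W_{\mathsf{online}}}
\newcommand{\PPM}{\mathrm{PPM}_\phi}
\newcommand{\LUC}{\textsf{LUC}}
\newcommand{\HUC}{\textsf{HUC}}

\begin{document}

\title{Online Combinatorial Auctions with Supply Costs and Capacity Limits:\\
A Short Proof of the Boundary Value Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tan, Leon-Garcia, Wu and Tsang characterized the competitive ratios attainable in online
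combinatorial auctions with convex supply costs and capacity limits. A ratio $\alpha$ is
attainable exactly when a singular boundary value problem has an increasing solution, and
every solution yields an $\alpha$-competitive posted-price mechanism. We give a short,
self-contained proof of this theorem. The earlier proofs of the hard direction that we know
extract the solution from a competitive algorithm. We instead solve the differential
equation backward from the highest price, where it is not singular, and use the resulting
curve as the adversary: each customer bids the value of the curve at the algorithm's
expected utilization. A Riemann sum then forces the missing boundary condition. The proof
handles both cases of the theorem together, covers randomized algorithms, and has explicit
error terms for bundles of positive size. The optimal ratios for power costs follow in less
than a page.
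\end{abstract}

\section{Introduction}
A cloud provider sells processors and memory in bundles. Its stock is finite, and each
further unit costs more to operate than the one before. It must answer every request before
seeing the next. Low prices spend the cheap capacity on requests of little value, while high
prices may leave it idle. The design question is how fast prices should rise with
utilization.

Tan, Leon-Garcia, Wu and Tsang \cite[Theorem~1]{TLWT} answered this question with an
ordinary differential equation (ODE) and two boundary conditions. Each solution of this
boundary value problem (BVP) defines an $\alpha$-competitive posted-price mechanism
(\emph{sufficiency}). If there is no solution, then no online algorithm of any kind is
$\alpha$-competitive (\emph{necessity}). Necessity is the hard direction, because it has to
produce an exact solution of a singular ODE from an algorithm with no regularity at all. In
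this paper we prove the theorem without constructing the solution from the algorithm.

\subsection{Related Work}
Blum et al.\ \cite{BGMS} introduced online combinatorial auctions with production costs.
Huang and Kim \cite{HK} characterized the optimal ratio by a differential equation when
supply is unlimited, and \cite{TLWT} added capacity limits. Later work treats values that
are also bounded below \cite{TSLWT} and indivisible units \cite{TYBL}. Sang, Sun and Tan
\cite{SST} recently restated the characterization for smooth costs and studied its whole set
of solutions.

The necessity proofs in \cite{HK} and \cite{TLWT} share one plan. They run the algorithm on
a continuum of customers with rising values, and observe that its allocation curve satisfies
an integral inequality. The curve must then be repaired. Huang and Kim
\cite[Section~3.2]{HK}, whose proof is the simplest we know, take the pointwise infimum of
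all feasible curves. They argue that it is feasible, tight and strictly increasing, and then
invert it and differentiate. In \cite[Appendix~A]{TLWT} the curve is instead deformed until
the inequality is tight.

Several of our ingredients are known. Our sufficiency proof is the accounting of utilities
and profit from \cite{BGMS,HK}, with the capacity limit and the rounding errors included.
The use of Jensen's inequality for randomized algorithms is from \cite{HK}. Backward
integration and a version of our Lemma~\ref{lem:mono} appear in \cite[Appendix~B]{TLWT},
where they serve to solve the BVP for power costs once the characterization is in hand.
Offering a deterministic algorithm the optimal threshold for its current stock is the
lower-bound method for $k$-search \cite{LPS}. Adversaries that react to the distribution of
a randomized algorithm's state are classical in paging \cite{FKLMSY}. We have not found
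these ideas combined into a proof of necessity.

\subsection{Major Contributions}
We prove Theorem~1 of \cite{TLWT} for every increasing, differentiable and strictly convex
cost. Necessity takes two steps. First, Peano's theorem gives an increasing solution of the
ODE that meets the upper boundary condition. Second, one sequence of customers shows that if
this solution misses the lower boundary condition, then no algorithm is
$\alpha$-competitive. The infimum over curves, the tightness argument, the inversion and the
question of differentiability all disappear, since the curve solves the ODE from the start.
No dual program or continuum of customers is needed either. The whole proof is in
Appendices~\ref{app:prelim}--\ref{app:nec}, and it uses no result from the auction
literature.

The proof also reduces the attainability of $\alpha$ to one backward integration. We use
this to rederive the optimal ratios for power costs \cite[Corollary~2]{TLWT}. We do not
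treat the extension to several time slots in \cite[Section~5]{TLWT}.

\section{The Resource Allocation Model}
This section recalls the model of \cite{TLWT} and makes its small-bundle limit precise.

\subsection{The Basic Model}
There are $K$ resources, each of capacity $1$, and supplying $y$ units of any one of them
costs $f(y)$. A finite set $\mathcal B$ of bundles, which includes the empty bundle
$\emptyset$, is known in advance. Bundle $b$ contains $r_k^b\ge0$ units of resource $k$.
Customers $n=1,\dots,N$ arrive in turn, and $N$ is unknown. Customer $n$ has value $v_n^b$
for bundle $b$, with $v_n^\emptyset=0$, and irrevocably receives one bundle $b_n$ on
arrival. The social welfare is
\[
\sum_n v_n^{b_n}-\sum_k f(y_k),\qquad\text{where } y_k=\sum_n r_k^{b_n}\le 1 .
\]

\subsection{Assumptions}
\begin{assumption}\label{as:cost}
The cost $f$ is increasing, differentiable and strictly convex on $[0,1]$, with $f(0)=0$.
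\end{assumption}
Thus $f'$ is continuous and strictly increasing. We write $\cl=f'(0)\ge0$ and $\cu=f'(1)$.

\begin{assumption}\label{as:small}
Bundles are small: the set $\mathcal B$ is rescaled so that
$\varepsilon=\max_{b,k}r_k^b$ tends to $0$. Some nonempty bundle contains only one resource.
\end{assumption}
Rescaling does not change the constant
$\sigma=\varepsilon/\min_{b\ne\emptyset}\sum_k r_k^b$. The single-resource bundle is needed
only for necessity, and the hard instance of \cite{TLWT} uses it tacitly.
Appendix~\ref{app:conv} shows that the theorem fails without such conventions.

\begin{assumption}\label{as:bound}
There is a known $\pu>\cl$ such that $v_n^b\le\pu\,r_k^b$ whenever $r_k^b>0$.
\end{assumption}

\subsection{Competitive Analysis}
For an arrival instance $\mathcal A$, let $\Wopt(\mathcal A)$ be the optimal offline welfare
and $\Won(\mathcal A)$ the welfare of an online algorithm. The algorithm may be randomized
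and may depend on $\varepsilon$.

\begin{definition}\label{def:cr}
An online algorithm is $\alpha$-competitive if there is a function $e(\varepsilon)\to0$ such
that
\[
\Wopt(\mathcal A)\le\alpha\,\mathbb E[\Won(\mathcal A)]+e(\varepsilon)
\qquad\text{for every instance }\mathcal A .
\]
\end{definition}

In \cite{TLWT} bundles are treated as infinitesimal, so the term $e$ is not written. At any
positive size it is needed: a first sale of $\varepsilon$ units at unit price $\cl$ can have
welfare $\cl\varepsilon-f(\varepsilon)<0$. Allowing $e$ only strengthens necessity, which in
particular covers algorithms with $e=0$.

\section{PPM and Structural Results}
We now describe the posted-price mechanism (PPM), state the theorem, and explain the idea of
its proof.

\subsection{How $\PPM$ Works}
In the \emph{low-uncertainty case} (\LUC) we have $\pu\le\cu$, and we set
$\yu=v=f'^{-1}(\pu)$. In the \emph{high-uncertainty case} (\HUC) we have $\pu>\cu$, and we
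set $\yu=1$. In both cases $\yu$ is the highest utilization worth reaching, and a pricing
function $\phi$ is defined on $[0,\yu]$.

When a customer arrives, $\PPM$ posts the unit price $\phi(y_k)$ for each resource $k$,
where $y_k$ is its current utilization. The customer picks a bundle $b_*$ that maximizes her
utility, that is, value minus payment. If $y_k+r_k^{b_*}>\yu$ for some $k$, she is turned
away. Otherwise she buys $b_*$.

\subsection{Conditions for $\PPM$ to Be $\alpha$-Competitive}
The BVPs of \cite{TLWT} are
\begin{align*}
\mathsf L(\alpha):&\quad \phi'=\alpha\,\frac{\phi-f'}{f'^{-1}(\phi)}\ \text{ on }(0,v),
 &&\phi(0)=\cl,\quad\phi(v)\ge\pu;\\
\mathsf H_1(u,\alpha):&\quad \phi'=\alpha\,\frac{\phi-f'}{f'^{-1}(\phi)}\ \text{ on }(0,u),
 &&\phi(0)=\cl,\quad\phi(u)=\cu;\\
\mathsf H_2(u,\alpha):&\quad \phi'=\alpha\,(\phi-f')\ \text{ on }(u,1),
 &&\phi(u)=\cu,\quad\phi(1)\ge\pu.
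\end{align*}
Solutions are continuous on the closed intervals, and the denominators are positive on the
open ones. If a solution of $\mathsf L(\alpha)$ exceeds $\cu$, we read $f'^{-1}(\phi)$ there
as $1$.

\begin{theorem}[{\cite[Theorem~1]{TLWT}}]\label{thm:main}
Under Assumptions~\ref{as:cost}--\ref{as:bound}, the following hold for every $\alpha\ge1$.
\begin{itemize}
\item {\normalfont\LUC}: $\pu\in(\cl,\cu]$.
 \begin{itemize}
 \item {\normalfont\textbf{Sufficiency.}} Every solution $\phi$ of $\mathsf L(\alpha)$ makes
 $\PPM$ $\alpha$-competitive.
 \item {\normalfont\textbf{Necessity.}} If some online algorithm is $\alpha$-competitive,
 then $\mathsf L(\alpha)$ has a strictly increasing solution.
 \end{itemize}
\item {\normalfont\HUC}: $\pu\in(\cu,\infty)$.
 \begin{itemize}
 \item {\normalfont\textbf{Sufficiency.}} For any $u\in(0,1)$, every $\phi$ that solves both
 $\mathsf H_1(u,\alpha)$ and $\mathsf H_2(u,\alpha)$ makes $\PPM$ $\alpha$-competitive.
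 \item {\normalfont\textbf{Necessity.}} If some online algorithm is $\alpha$-competitive,
 then for some $u\in(0,1)$ a strictly increasing $\phi$ solves both $\mathsf H_1(u,\alpha)$
 and $\mathsf H_2(u,\alpha)$.
 \end{itemize}
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

(\textbf{Intuition of Theorem~\ref{thm:main}}) Define
\begin{equation}\label{eq:defs}
h(p)=\max_{0\le y\le1}\{py-f(y)\},\qquad
G(y)=\int_0^y\phi(t)\,dt-f(y),
\end{equation}
and let $g(p)$ be the maximizer in $h(p)$. Then $h(p)$ is the best profit at the flat price
$p$, and $G(y)$ is the profit from selling $y$ units along the curve $\phi$. The three ODEs
above are pieces of the single equation
\begin{equation}\label{eq:ode}
\phi'(y)=\alpha\,\frac{\phi(y)-f'(y)}{g(\phi(y))},
\end{equation}
which says that $h(\phi(y))-\alpha G(y)$ is a constant, namely $\delta=h(\phi(0))$. If the
provider posts $\phi$ and $\delta=0$, it earns a $1/\alpha$ share of the best profit at its
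final prices. This gives sufficiency. If the \emph{customers} bid along $\phi$, then any
algorithm that sells $y$ units earns at most $G(y)$, while the offline optimum is about
$h(\phi(y))=\alpha G(y)+\delta$. Hence $\delta>0$ rules out the ratio $\alpha$. This gives
necessity.

\subsection{A Test for Optimal Design}
\begin{definition}
A \emph{backward curve} for $\alpha$ is a continuous, strictly increasing function
$\phi:[0,\yu]\to[\cl,\pu]$ that satisfies \eqref{eq:ode} on $(0,\yu)$ and has
$\phi(\yu)=\pu$.
\end{definition}
Lemma~\ref{lem:back} shows that a backward curve exists for every $\alpha\ge1$. The proof of
Theorem~\ref{thm:main} then gives the following test, which needs no search over the
threshold $u$.

\begin{corollary}\label{cor:test}
Let $\phi$ be any backward curve for $\alpha\ge1$. An $\alpha$-competitive online algorithm
exists if and only if $\phi(0)=\cl$, and in that case $\PPM$ is one.
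\end{corollary}

\section{Case Study: $f(y)=ay^s$}
Let $a>0$ and $s>1$, so that $\cl=0$ and $\cu=as$. For $z\in(0,1)$ define
\[
\alpha_s(z)=\frac{s-1}{z-z^s},\qquad
P(\alpha,z)=\cu+\alpha\int_z^1e^{\alpha(1-t)}\bigl(\cu-f'(t)\bigr)\,dt .
\]
The function $\alpha_s$ falls from $+\infty$ to its minimum $s^{s/(s-1)}$ at
$u_s=s^{-1/(s-1)}$, and then rises. Put $C_s=P(\alpha_s(u_s),u_s)$. The substitution
$\eta=\alpha t$ shows that this is the constant $C_s$ of \cite{TLWT}.

\begin{theorem}[{\cite[Corollary~2]{TLWT}}]\label{thm:power}
If $\pu\le C_s$, the smallest attainable competitive ratio is $s^{s/(s-1)}$. If $\pu>C_s$,
it is $\alpha_s(u_{\mathsf{cdt}})$, where $u_{\mathsf{cdt}}$ is the unique root of
$P(\alpha_s(z),z)=\pu$ in $(0,u_s)$.
\end{theorem}
\begin{proof}
We apply Corollary~\ref{cor:test}. The details are in Appendix~\ref{app:power}.
\end{proof}

\section{Conclusion}
One curve proves both directions of the characterization in \cite{TLWT}. If the backward
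curve ends at the lowest marginal cost, the provider posts it and is $\alpha$-competitive.
If it ends higher, customers who bid along it defeat every algorithm. The same approach may
simplify other lower bounds in online allocation that are described by a one-dimensional
ODE.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
We first record some facts about the ODE, and then prove sufficiency and necessity.

\subsection{Mathematical Preliminaries}\label{app:prelim}
The maximizer $g(p)$ in \eqref{eq:defs} equals $0$ for $p\le\cl$, equals $f'^{-1}(p)$ for
$p\in[\cl,\cu]$, and equals $1$ for $p\ge\cu$. So $g$ is continuous, and the inequalities
$g(p)(q-p)\le h(q)-h(p)\le g(q)(q-p)$ give $h'=g$. In particular, $h$ is non-decreasing and
$h(p)=0$ exactly when $p\le\cl$. Note also that $f'(\yu)\le\pu$, and that $f'>\pu$ on
$(\yu,1]$.

Suppose that $\phi$ is continuous on $[0,\yu]$ and satisfies \eqref{eq:ode} at all but
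finitely many points. At those where it does,
$(h\circ\phi)'=g(\phi)\phi'=\alpha(\phi-f')=\alpha G'$. Therefore
\begin{equation}\label{eq:id}
h(\phi(y))=h(\phi(0))+\alpha G(y)\qquad\text{for all }y\in[0,\yu].
\end{equation}

\begin{lemma}\label{lem:mono}
Let $\phi$ be continuous on an interval $I\subseteq[0,\yu]$ that contains $\yu$, with
$\phi(\yu)\ge\pu$. Suppose that, at all but finitely many points, $\phi'$ exists and has the
same sign as $\phi-f'$. Then $\phi\ge f'$ on $I$, and $\phi$ is strictly increasing.
\end{lemma}
\begin{proof}
Suppose that $\phi(y_0)<f'(y_0)$. Since $\phi(\yu)\ge f'(\yu)$, there is a first point
$y_1>y_0$ with $\phi(y_1)=f'(y_1)$. But on $[y_0,y_1]$ the function $\phi$ decreases while
$f'$ increases, which is a contradiction. Hence $\phi\ge f'$, and $\phi$ is non-decreasing.
If $\phi$ were constant on an interval, then $f'=\phi$ would be constant there too.
\end{proof}

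We use Peano's theorem in the following form \cite[Chapter~II]{Hartman}. If $F$ is
continuous on an open set $D\subseteq\mathbb R^2$, then through each point of $D$ there
passes a solution of $\phi'=F(y,\phi)$ that cannot be extended within $D$.

\begin{lemma}\label{lem:back}
A backward curve exists for every $\alpha\ge1$.
\end{lemma}
\begin{proof}
Put $f'(y)=\cu$ for $y>1$. The right side of \eqref{eq:ode} is then continuous on
$D=(0,\infty)\times(\cl,\infty)$. Take a non-extendable solution through $(\yu,\pu)$, and let
$y_0\ge0$ be the left end of its domain. By Lemma~\ref{lem:mono}, it is strictly increasing
on $(y_0,\yu]$ and has a limit $\phi(y_0+)\ge f'(y_0)$. If $y_0>0$, then
$(y_0,\phi(y_0+))\in D$, and a solution through this point extends $\phi$. So $y_0=0$, and we
set $\phi(0)=\phi(0+)\ge\cl$.
\end{proof}

\subsection{Proof of Sufficiency}\label{app:suf}
Let $\phi$ solve the BVP or BVPs. By Lemma~\ref{lem:mono} it is increasing. In \HUC{} this
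gives $g(\phi)=1$ on $(u,1)$. So in both cases \eqref{eq:ode} holds on $(0,\yu)$, except
possibly at $u$. As $\phi(0)=\cl$, identity \eqref{eq:id} reads $h(\phi(y))=\alpha G(y)$.

Let $\omega$ be the largest increase of $\phi$ over an interval of length at most
$\varepsilon$. By uniform continuity, $\omega\to0$ as $\varepsilon\to0$. Run $\PPM$ on any
instance. Let $y_k$ be the final utilizations and $q_k=\phi(y_k)$ the final prices. Let
$\mu_n\ge0$ be the utility that customer $n$ obtains, and put $U=\sum_n\mu_n$.

(\textbf{Online}) Selling $r\le\varepsilon$ units at utilization $y$ brings revenue
$r\phi(y)\ge\int_y^{y+r}\phi-\omega r$. Welfare is utility plus revenue minus cost, so
\begin{equation}\label{eq:on}
\Won\ge U+\sum_kG(y_k)-K\omega .
\end{equation}

(\textbf{Offline}) If customer $n$ is served, her best utility at the posted prices is
$\mu_n$. If she is turned away, then $b_*$ contains a resource $k$ whose utilization is
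within $\varepsilon$ of $\yu$. Its price is at least $\pu-\omega$, so by
Assumption~\ref{as:bound} her best utility is at most
$\omega r_k^{b_*}\le\omega\varepsilon$. Prices only rise, so in either case
\begin{equation}\label{eq:util}
v_n^b\le\mu_n+\sum_kq_kr_k^b+\omega\varepsilon\qquad\text{for every bundle }b .
\end{equation}
An optimal allocation, with utilizations $y_k^*\le1$, hands out at most
$K\sigma/\varepsilon$ nonempty bundles. Summing \eqref{eq:util} over them gives
\[
\Wopt\le U+\sum_k\bigl(q_ky_k^*-f(y_k^*)\bigr)+K\sigma\omega
\le U+\sum_kh(q_k)+K\sigma\omega
=U+\alpha\sum_kG(y_k)+K\sigma\omega .
\]
Since $U\le\alpha U$, inequality \eqref{eq:on} yields
$\Wopt\le\alpha\Won+K(\alpha+\sigma)\omega$. \qed

\subsection{Proof of Necessity}\label{app:nec}
Fix an $\alpha$-competitive algorithm. Let $\phi$ be any backward curve for $\alpha$, and put
$\delta=h(\phi(0))\ge0$. Neither $\phi$ nor $\delta$ depends on $\varepsilon$. Extend $\phi$
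by the constant $\pu$ on $(\yu,1]$. There $G$ decreases, so \eqref{eq:id} gives
\begin{equation}\label{eq:cap}
\alpha G(y)\le h(\phi(y))-\delta\qquad\text{for all }y\in[0,1].
\end{equation}

(\textbf{The instance}) Let $b^\circ$ be a bundle that consists of $\rho\le\varepsilon$ units
of a single resource. We define customers recursively, starting from $z_0=0$.
\begin{quote}
Customer $n$ values $b^\circ$ at $\rho\,\phi(z_{n-1})$ and all other bundles at $0$. Then
$z_n$ is the expected total amount that the algorithm allocates to customers $1,\dots,n$ in
copies of $b^\circ$.
\end{quote}
These customers satisfy Assumption~\ref{as:bound}, and they do not depend on the algorithm's
coin flips. Let $\mathcal A_N$ consist of the first $N$ of them. The sequence $z_n$ is
non-decreasing in $[0,1]$, so $\phi(z_n)$ increases to a limit $p\le\pu$.

(\textbf{Online}) Customer $n$ contributes expected value $\phi(z_{n-1})(z_n-z_{n-1})$. The
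expected cost is at least $f(z_N)$, by Jensen's inequality and because $f$ is increasing. A
left Riemann sum of the non-decreasing function $\phi$ is at most its integral, so
\[
\mathbb E[\Won(\mathcal A_N)]\le\sum_{n=1}^N\phi(z_{n-1})(z_n-z_{n-1})-f(z_N)\le G(z_N).
\]
By \eqref{eq:cap}, we get $\alpha\,\mathbb E[\Won(\mathcal A_N)]\le h(p)-\delta$ for every
$N$.

(\textbf{Offline}) Give $b^\circ$ to the last $m=\lfloor g(p)/\rho\rfloor$ customers of
$\mathcal A_N$. As $N\to\infty$, the welfare of this allocation tends to
\[
pm\rho-f(m\rho)\ge p\,(g(p)-\rho)-f(g(p))\ge h(p)-\pu\varepsilon .
\]

Definition~\ref{def:cr} now gives $h(p)-\pu\varepsilon\le h(p)-\delta+e(\varepsilon)$, that
is, $\delta\le\pu\varepsilon+e(\varepsilon)$. Letting $\varepsilon\to0$ shows that
$\delta=0$, and hence $\phi(0)=\cl$.

In \LUC{} we have $\phi\le\pu\le\cu$, so $g(\phi)=f'^{-1}(\phi)$ and $\phi$ solves
$\mathsf L(\alpha)$. In \HUC{} the curve crosses $\cu$ at a unique $u\in(0,1)$. Then
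$g(\phi)=f'^{-1}(\phi)$ on $(0,u)$ and $g(\phi)=1$ on $(u,1)$, so $\phi$ solves
$\mathsf H_1(u,\alpha)$ and $\mathsf H_2(u,\alpha)$. This completes the proof of
Theorem~\ref{thm:main}. As the backward curve was arbitrary, Corollary~\ref{cor:test}
follows as well. \qed

\subsection{Remarks on the Conventions}\label{app:conv}
The proof above does not depend on these remarks. They explain the points that \cite{TLWT}
leaves implicit.

(\textbf{Single-resource bundles}) Necessity can fail without one. Let $K=2$, let
$(\varepsilon,\varepsilon)$ be the only nonempty bundle, and let $\cl<\pu\le2\cl$. Then
$\Wopt=0$, so rejecting everyone is $1$-competitive. Yet for $\alpha=1$ the BVPs have no
solution. Indeed, \eqref{eq:id} would give $\int_0^{\yu}\phi\ge\yu\,\phi(\yu)$, which is
false for a strictly increasing $\phi$.

(\textbf{Rescaling}) Sufficiency can fail if the ratio of bundle sizes is unbounded. Take
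$K=2$ and $\phi(1)=\pu$. Let customers bid along $\phi$ for $(\varepsilon,0)$ until this
bundle no longer fits, with $1/\varepsilon$ not an integer. Let the later customers value
both $(\varepsilon,0)$ and a far smaller bundle $(0,\varepsilon')$ at $\pu$ per unit. They
all prefer the first bundle and are turned away, so the ratio approaches $2\alpha$.

(\textbf{Prices above $\pu$ in \LUC}) If $v<1$, one may keep the limit $1$ in $\PPM$ and post
any prices above $\pu$ on $(v,1]$. Then $y_k\le v+\varepsilon$, and nobody is turned away
once $\varepsilon\le1-v$. Replace $y_k$ by $\min\{y_k,v\}$ in Appendix~\ref{app:suf}. Then
\eqref{eq:on} loses at most $K\cu\varepsilon$. Inequality \eqref{eq:util} still holds,
because a bundle containing a resource $k$ used beyond $v$ is worth at most
$\pu r_k^b\le q_kr_k^b$. One may also give $f'^{-1}$ any values of at least $1$ above $\cu$.
Then \eqref{eq:id} holds with ``$\le$'', which is all that sufficiency uses.

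\section{Proof of Theorem~\ref{thm:power}}\label{app:power}
Let $\phi$ be a backward curve for $\alpha$. The function $P$ is strictly increasing in
$\alpha$ and strictly decreasing in $z$. We claim that
\begin{equation}\label{eq:claim}
\phi(0)=0\iff\text{some }z\in(0,1)\text{ has }\alpha_s(z)\le\alpha
\text{ and }P(\alpha,z)\ge\pu .
\end{equation}

In \HUC, equation \eqref{eq:ode} is linear where $\phi\ge\cu$. Solving it gives
$\pu=P(\alpha,y)+e^{\alpha(1-y)}(\phi(y)-\cu)$ at every $y>0$ with $\phi(y)\ge\cu$. If
$\phi>\cu$ on $(0,1]$, then both sides of \eqref{eq:claim} fail. Otherwise let $u>0$ satisfy
$\phi(u)=\cu$, so that $P(\alpha,u)=\pu$. In \LUC, let $u=v$.

On $(0,u]$ put $x=g(\phi)=(\phi/\cu)^{1/(s-1)}$ and $\theta=y/x\in(0,1]$. This is the
substitution of \cite[Appendix~B]{TLWT}, up to a reciprocal. We have $\theta(u)=u$ in \HUC{}
and $\theta(u)=1$ in \LUC. In both cases, a point $z\in(0,1)$ has $P(\alpha,z)\ge\pu$ exactly
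when $z\le\theta(u)$. Equation \eqref{eq:ode} becomes
\[
\frac{d\ln x}{d\ln y}=\beta(\theta),\qquad
\frac{d\ln\theta}{d\ln y}=1-\beta(\theta),\qquad\text{where }
\beta(z)=\frac{\alpha(z-z^s)}{s-1}.
\]
Note that $\alpha_s(z)\le\alpha$ means $\beta(z)\ge1$. There are two possibilities.
\begin{itemize}
\item Suppose that $\beta\ge1$ somewhere in $(0,\theta(u)]$. As $\beta(0)=0$, some
$z_0\in(0,\theta(u)]$ has $\beta(z_0)=1$. The equation for $\theta$ is locally Lipschitz, so
$\theta$ cannot cross the equilibrium $z_0$. Hence $x\le y/z_0$, and $\phi(0)=0$.
\item Otherwise $\beta\le1-\eta$ on $[0,\theta(u)]$ for some $\eta>0$. Then $\theta$
decreases as $y$ decreases, and $\theta(y)\le(y/u)^\eta$. Since
$\beta(\theta)\le\alpha\theta/(s-1)$, integration gives
$\ln x(u)-\ln x(y)\le\alpha/((s-1)\eta)$ for all $y\in(0,u]$. Hence $\phi(0)>0$.
\end{itemize}
This proves \eqref{eq:claim}.

The best choice of $z$ in \eqref{eq:claim} is the smallest one with $\alpha_s(z)\le\alpha$.
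If it exists, it lies in $(0,u_s]$ and has $\alpha_s(z)=\alpha$. By
Corollary~\ref{cor:test}, the attainable ratios are therefore the numbers $\alpha_s(z)$ with
$z\in(0,u_s]$ and $P(\alpha_s(z),z)\ge\pu$. On $(0,u_s]$, the continuous function
$z\mapsto P(\alpha_s(z),z)$ decreases strictly from $+\infty$ to $C_s$. The largest
admissible $z$ is thus $u_s$ if $\pu\le C_s$, and $u_{\mathsf{cdt}}$ otherwise. As
$\alpha_s$ decreases on $(0,u_s]$, this $z$ gives the smallest ratio. \qed

\end{document}
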